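\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bn}{\mathbf{n}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}

\begin{document}

\title{Fundamental Groups of Compact HKT-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: HKT-geometry is a quaternionic counterpart of K\"ahler geometry. A K\"ahler metric severely restricts the fundamental group of a compact manifold. Using HKT-reduction and non-unitary instantons, we prove that every finitely presented group is the fundamental group of a compact HKT-manifold of real dimension $4n$, for every $n\geq 5$.

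\section{Introduction}

A basic question about a geometric structure is which groups occur as fundamental groups of the compact manifolds that carry it. For K\"ahler manifolds the question goes back to Serre, and Hodge theory imposes many restrictions \cite{ABCKT}. These disappear when either half of the K\"ahler condition is dropped. Taubes proved that every finitely presented group is the fundamental group of a compact anti-self-dual four-manifold, and hence of a compact complex manifold \cite{T92}. Gompf proved the same for symplectic manifolds \cite{Gompf}.

On a hypercomplex manifold the role of K\"ahler metrics is played by the HKT-metrics of Howe and Papadopoulos \cite{HP,GP}. They are locally given by potentials \cite{BS,AV} and have a Hodge theory \cite{V02}, and not every compact hypercomplex manifold admits one \cite{FG}. The standard compact examples are hyper-K\"ahler and locally conformally hyper-K\"ahler manifolds, homogeneous spaces, nilmanifolds, and bundles and twists built from these \cite{GP,DF,V03,Swann,BF}. Their fundamental groups are virtually solvable. To our knowledge it has been an open question whether the HKT-condition excludes any finitely presented group. We show that it does not: {\it for every finitely presented group $\Gamma$ and every $n\geq 5$ there is a compact HKT-manifold of dimension $4n$ with fundamental group $\Gamma$.} This is Theorem \ref{main}.

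Hypercomplex manifolds with prescribed fundamental group can be obtained by applying Joyce's constructions \cite{Joyce2} to the Swann bundles of Taubes' four-manifolds. The difficulty is the metric. The compact quotient of a Swann bundle need not be HKT, even over a flat torus. The closest earlier results, Verbitsky's Hopf bundles \cite{V03} and the instanton twists of Grantcharov, Poon and Swann \cite{GP,Swann}, use unitary connections and require a base which is already HKT.

The last step of our construction uses the reduction theory of Grantcharov, Papadopoulos and Poon \cite{GPP}. They observed that the HKT-equation can be transported along a quaternionic distribution whose curvature has type $(1,1)$ for each complex structure. The distribution need not be orthogonal to the fibres, and the moment map which defines it need not come from the metric. Our construction has two steps. First we pass from the Swann bundle up to a Hopf bundle, along the horizontal distribution of an $\SL(2,\bC)$-instanton. The non-unitary part of the instanton contributes a positive term to the Hessian of a potential, and this term can be made to outweigh the curvature of any four-manifold. Then we pass down, by a reduction which removes two unwanted generators from the fundamental group.

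In the second section we describe the Hopf bundle and carry out the reduction, supposing that the Hopf bundle has an invariant HKT-metric. In the third section we construct instantons with large non-unitary part on an arbitrary closed oriented four-manifold. In the fourth section we use them to find a potential on the Hopf bundle. The last section contains the realization theorem, and an example of a hypercomplex submersion from a compact HKT-manifold onto a manifold with no HKT-metric.

\section{Hopf Bundles and Their Reduction}

Let $I_1,I_2,I_3=I_1I_2$ be a hypercomplex structure and put $I_0=1$. The index $a$ runs from $1$ to $3$, and $\mu$ from $0$ to $3$. On 1-forms, $I_a\alpha=-\alpha\circ I_a$, and $d_a\phi=I_ad\phi$. A hyper-Hermitian metric with K\"ahler forms $\omega_a$ is HKT if and only if the $(2,0)$-form $\Omega=\omega_2+i\omega_3$ satisfies $\partial\Omega=0$, types being taken with respect to $I_1$ \cite[Proposition 2]{GP}.

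\subsection{Horizontal Distributions}

For a real function $\phi$ define a quadratic form on tangent vectors by
\begin{equation}\label{Q}
Q\phi(\xi)=dd_1\phi(\xi,I_1\xi)+dd_1\phi(I_2\xi,I_3\xi).
\end{equation}
If $Q\phi$ is positive definite, then it is an HKT-metric, and $\phi$ is called a potential \cite{GP,BS,AV}. By its definition, $Q$ commutes with restriction to hypercomplex submanifolds.

Let $U$ be a hypercomplex manifold and $E\to U$ a bundle of quaternionic vector spaces. Let $D$ be a quaternion-linear connection on $E$ whose curvature has type $(1,1)$ for each $I_a$. It is not required to preserve a metric. Using the horizontal distribution of $D$, write a tangent vector at $(u,v)\in E$ as $(\xi,w)$ with $\xi\in T_uU$ and $w\in E_u$, and set $I_a(\xi,w)=(I_a\xi,I_aw)$. As in the proof of \cite[Theorem 2]{GPP}, the curvature of the distribution drops out of the computation.

\begin{proposition}\label{hessian}
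The total space of $E$ is hypercomplex, and
\begin{equation}\label{curves}
Q\phi(\xi,w)=\sum_\mu\frac{d^2}{ds^2}\Big|_{s=0}\phi(u_\mu(s),v_\mu(s)).
\end{equation}
Here $u_\mu$ is the Obata geodesic of $U$ with initial velocity $I_\mu\xi$, and $v_\mu$ is the section along it with $v_\mu(0)=v$, $D_sv_\mu(0)=I_\mu w$ and $D_s^2v_\mu=0$.
\end{proposition}
\bproof The Obata connection and $D$ pull back to a connection $\hat\nabla$ on the tangent bundle of $E$ which preserves each $I_a$. The curves $(u_\mu,v_\mu)$ are its geodesics. Its torsion is
\[
T((\xi,w),(\xi',w'))=(0,F_D(\xi,\xi')v),
\]
so $T(I_aY,I_aY')=T(Y,Y')$. Hence the Nijenhuis tensor of $I=I_a$, which equals
\[
T(Y,Y')-T(IY,IY')+IT(IY,Y')+IT(Y,IY'),
\]
vanishes. Next,
\[
dd_1\phi(Y,I_1Y)=\hat\nabla^2\phi(Y,Y)+\hat\nabla^2\phi(I_1Y,I_1Y)+d_1\phi(T(Y,I_1Y)).
\]
Add the same identity for $I_2Y$. The torsion terms cancel, since $T(I_2Y,I_3Y)=-T(Y,I_1Y)$. \eproof

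\subsection{Hopf Bundles}\label{hopf}

Let $M$ be a closed connected oriented Riemannian four-manifold which is anti-self-dual, i.e. $W^+=0$. Let $S\to M$ be the $\SO(3)$-bundle of triples $(J_1,J_2,J_3=J_1J_2)$ of anticommuting orthogonal complex structures inducing the orientation. It is the oriented frame bundle of $\Lambda^+$. The Swann bundle is
\[
p:U=S\times\bR\to M.
\]
We denote the coordinate on $\bR$ by $\tau$. The space $U$ has a hypercomplex structure with the following properties \cite{AHS,Joyce2,PPS}.
\begin{itemize}
\item[(i)] At the point $(J_1,J_2,J_3,\tau)$ we have $p_*I_a=J_ap_*$.
\item[(ii)] Each fibre is the flat hypercomplex manifold $\bH^*/\{\pm1\}$, and $\tau=\log|q|$ on it.
\item[(iii)] Translations in $\tau$ are automorphisms.
\end{itemize}

The group $\SL(2,\bC)$ acts on $\bH^2=\bC^2\oplus\bC^2j$ from the left. It commutes with the structures $I_a$ given by right multiplication by $-i,-j,-k$. Let $P\to M$ be a principal $\SU(2)$-bundle and $E=P\times_{\SU(2)}\bH^2$, with its Euclidean inner product $(\cdot,\cdot)$. By an {\it instanton} we mean a connection $D=A+b$, with $A$ a connection on $P$ and $b\in\Omega^1(\ad P\otimes\bC)$, such that $F_D^+=0$. Anti-self-dual forms have type $(1,1)$ for every $J_a$. So by (i) and Proposition \ref{hessian} the total space of $p^*E$ is hypercomplex. The group $\bR^2$ acts on it by the automorphisms $(\tau,v)\mapsto(\tau+s_1,e^{s_2}v)$.

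\begin{definition}
The Hopf bundle of the instanton $D$ is the quotient $X$ of the complement of the zero section in $p^*E$ by $\bZ^2\subset\bR^2$.
\end{definition}

This is a compact hypercomplex manifold of dimension $16$. It is diffeomorphic to $X_0\times T^2$, where $X_0\to S$ is the unit sphere bundle of the pull-back of $E$. The torus $T^2=\bR^2/\bZ^2$ acts by translations of the second factor.

\subsection{Reduction by the Torus}

We use the reduction theorem \cite[Theorem 2]{GPP}, which refines Joyce's hypercomplex quotient \cite{Joyce1}, in the following form. Let a torus with Lie algebra $\mathfrak t$ act freely on an HKT-manifold by hypercomplex isometries. Let $\nu=(\nu_1,\nu_2,\nu_3)$ be an invariant map to $\bR^3\otimes\mathfrak t^*$ with $I_1d\nu_1=I_2d\nu_2=I_3d\nu_3$, and suppose that this 1-form is injective on the tangent spaces of the orbits. Then $\nu^{-1}(0)/T$ is an HKT-manifold, where $T$ is the torus.

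We supply the map $\nu$ from an auxiliary factor. The resulting space is a twist over a K3 surface, of the kind used by Swann to produce simply connected examples \cite{Swann}.

\begin{theorem}\label{reduction}
Suppose that $M$ contains a two-sphere of odd self-intersection, and that the Hopf bundle $X$ has a $T^2$-invariant HKT-metric. Then there is a compact connected HKT-manifold $N$ of dimension $20$ with $\pi_1(N)\cong\pi_1(M)$.
\end{theorem}
\bproof Let $Z$ be the Fermat quartic surface, with the hyper-K\"ahler metric in the hyperplane class. The integral $(1,1)$-classes orthogonal to this class form a direct summand of $H^2(Z,\bZ)$ of rank $19$. Take two members of a basis of the summand. They are the Chern classes of a principal $T^2$-bundle $L_0\to Z$. The boundary map $\pi_2(Z)\to\pi_1(T^2)$ is onto, so $L_0$ is simply connected. Choose connection forms $\theta^1,\theta^2$ with harmonic curvature. The forms $d\theta^j$ are anti-self-dual, hence of type $(1,1)$ for all three complex structures of $Z$.

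Let $L=L_0\times\bR^6$, with coordinates $\nu_a^j$ on $\bR^6$. Lift the structures $I_a$ from $Z$ and extend them by $I_a\theta^j=-d\nu^j_a$ and the quaternion relations. The $(1,0)$-forms of $I_1$ are spanned by those of $Z$ together with
\[
\alpha^j=i\,d\nu_1^j-\theta^j,\qquad \beta^j=d\nu^j_2+i\,d\nu^j_3.
\]
As $d\alpha^j$ has type $(1,1)$ and $d\beta^j=0$, the structure $I_1$ is integrable. The same holds for $I_2$ and $I_3$. For the metric $g_Z+\sum(\theta^j)^2+\sum(d\nu^j_a)^2$ we have $\Omega=\Omega_Z+\sum\alpha^j\wedge\beta^j$. Then $d\Omega$ has type $(2,1)$, so $L$ is HKT.

The diagonal action of $T^2$ on the HKT-manifold $X\times L$ is free and preserves the structure. For $\nu_a=(\nu_a^1,\nu_a^2)$ we have $I_ad\nu_a=(\theta^1,\theta^2)$ for every $a$. The reduction theorem therefore gives an HKT-structure on
\[
N=\nu^{-1}(0)/T^2=(X\times L_0)/T^2\cong X_0\times L_0 .
\]

Since $X_0$ is an $S^7$-bundle over $S$, we have $\pi_1(N)\cong\pi_1(S)$. The class $w_2(\Lambda^+)=w_2(M)$ is non-zero on the given sphere. So $\pi_2(M)\to\pi_1(\SO(3))$ is onto, and $\pi_1(S)\cong\pi_1(M)$. \eproof

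\section{Non-Unitary Instantons on Four-Manifolds}\label{instantons}

In this section $M$ is any closed connected oriented Riemannian four-manifold. We graft a dense array of small instantons onto $M$ and translate each of them in an imaginary direction. The grafting method and the use of norms defined by a Green's function are due to Taubes \cite{T82,T89}. Dense arrays appear in \cite{T92,Donaldson}, and non-unitary anti-self-dual connections are studied in \cite{KV,T13}. We take the array so dense that it creates a large spectral gap, as small holes do in the crushed ice problem \cite{RT}. The gap removes the usual obstructions to gluing.

The letter $C$ denotes positive constants which depend only on $M$ and on the model fixed below. In particular they are independent of the parameters $\eps$ and $t$. We write $\Delta=d^*d$ on functions and use the Hilbert--Schmidt norm on matrices.

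\subsection{The Local Model}

Let $H$ be a 1-form with values in traceless Hermitian $2\times2$ matrices. At a point, with $H_1,\dots,H_4$ its components in an orthonormal basis, put
\begin{equation}
m(H)=\min_{v\in\bH^2,\ |v|=1}\ \sum_l|H_lv-(H_lv,v)v|^2 .
\end{equation}
The square root of $m$ is a minimum of seminorms bounded by $|H|$. So $m$ is continuous and
\begin{equation}\label{m-triangle}
m(H+H')\geq\tfrac12m(H)-|H'|^2 .
\end{equation}
If $m(H)=0$, then the $H_l$ have a common eigenvector in $\bC^2$, and hence they commute.

Consider on $\bR^4$ the harmonic function $\phi=\sum|x-x'|^{-2}$, where $x'$ runs over the four standard basis vectors and their negatives. The ansatz of Jackiw, Nohl and Rebbi \cite{JNR} associates to $\phi$ an anti-self-dual $\SU(2)$-connection whose connection form is a constant linear expression in $d\log\phi$. After changes of gauge at the poles and at infinity, it extends to a smooth non-flat connection on $S^4$.

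The function $\phi$ is invariant under permutations and sign changes of the coordinates. No non-zero harmonic polynomial which is homogeneous of degree $1$, $2$ or $3$ has this symmetry. Therefore the connection form is $O(|x|^3)$ at the origin. Pull back by the quaternionic inversion $x\mapsto x^{-1}$. We obtain a non-flat anti-self-dual connection $A^0$ over $\bR^4$ which, in a trivialization near infinity, satisfies
\begin{equation}\label{decay}
\partial^jA^0=O(|x|^{-5-j}),\qquad j=0,1,2.
\end{equation}

Let $F^0$ be its curvature and $\psi^0=\iota_{\partial/\partial x_1}F^0$. The Bianchi identity gives $d_{A^0}\psi^0=\nabla_1F^0$, and the Yang--Mills equation says that $\psi^0$ is coclosed. Thus
\[
d_{A^0}^+\psi^0=0,\qquad d_{A^0}^*\psi^0=0 .
\]
Up to sign, every component of $F^0$ is a component of $\psi^0$. If these commuted everywhere, the Weitzenb\"ock formula would give $\nabla^*\nabla F^0=0$. Then $|F^0|^2$ would be subharmonic and decaying, hence zero. So, after a dilation, we may assume that they fail to commute at some point of the open unit ball.

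At that point $m(i\psi^0)>0$. Moreover the adjoint bundle has no non-zero parallel section over the unit ball, because such a section commutes with the curvature. By Rellich's lemma, sections $u$ of the adjoint bundle and functions $f$ satisfy
\begin{equation}\label{model}
\int_{|x|<1}|u|^2\leq C\int_{|x|<1}|\nabla u|^2,\qquad
\int_{|x|<1}f^2\leq C\int_{|x|<1}\big(|df|^2+m(i\psi^0)f^2\big).
\end{equation}

\subsection{Grafting}

Let $\eps>0$ be small and put $\lambda=\eps^{3/2}$. Choose a maximal set of points $x_j\in M$ with mutual distances at least $2\eps$. The balls $B(x_j,\eps)$ are disjoint. The balls $B_j=B(x_j,2\eps)$ cover $M$ with multiplicity at most $C$. Fix a smooth function $0\leq\chi\leq1$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$.

In oriented normal coordinates $y$ on $B(x_j,\eps)$, pull back $A^0$ and $\psi^0$ by $y\mapsto y/\lambda$. For $|y|>\eps/4$ use the trivialization of (\ref{decay}), and multiply both forms by $\chi(|y|/\eps)$. Outside these balls take the trivial bundle and extend both forms by zero. This defines an $\SU(2)$-bundle $P$, a connection $A$, and a form $\psi\in\Omega^1(\ad P)$. From now on $\nabla$ is induced by $A$ and the Levi-Civita connection.

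With $\rho=\lambda+|y|$, we have on $B(x_j,\eps)$
\begin{equation}\label{sizes}
|F_A|\leq C\lambda^4\rho^{-6},\qquad|\psi|\leq C\lambda^5\rho^{-6},\qquad|\nabla\psi|\leq C\lambda^5\rho^{-7}.
\end{equation}
Let $\cD=d_A^*\oplus\sqrt2\,d_A^+$. It maps 1-forms to sections of
\[
V=(\Lambda^0\oplus\Lambda^+)\otimes\ad P\otimes\bC .
\]
For $|y|\geq\eps/2$ all three quantities in (\ref{sizes}) are bounded, since $\lambda^4=\eps^6$. For $|y|\leq\eps/2$ both $F_A^+$ and $\cD\psi$ vanish when computed in the Euclidean metric. In the metric of $M$ they are therefore at most $C(\rho^2|F_A|+\rho^2|\nabla\psi|+\rho|\psi|)$. It follows that
\begin{equation}\label{errors}
|F_A^+|+|\cD\psi|\leq C\quad\mbox{on }M.
\end{equation}
The Weitzenb\"ock formula \cite[Chapter 6]{FU} reads $\cD\cD^*=\nabla^*\nabla+R$, where the endomorphism $R$ involves only $F_A^+$ and the curvature of $M$. So $|R|\leq C$.

\begin{proposition}\label{gap}
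For sections $u$ of $V$ and functions $f$,
\[
\int_{B_j}|u|^2\leq C\eps\int_{B_j}|\nabla u|^2,\qquad
\int_Mf^2\leq C\eps\int_M\big(|df|^2+m(i\psi)f^2\big).
\]
\end{proposition}
\bproof Put $B_j'=B(x_j,\lambda)$. Rescaling (\ref{model}) gives
\begin{equation}\label{core}
\lambda^{-2}\int_{B_j'}|u|^2\leq C\int_{B_j'}|\nabla u|^2,\qquad
\lambda^{-2}\int_{B'_j}f^2\leq C\int_{B'_j}\big(|df|^2+m(i\psi)f^2\big).
\end{equation}
For the first inequality we trivialize $\Lambda^+$ radially. Its connection form is $O(\lambda)$, and the resulting error is absorbed on the left.

Let $\bar f$ be the mean of $f$ on $B_j$. The inequality $\|f-\bar f\|_{L^4(B_j)}\leq C\|df\|_{L^2(B_j)}$ is scale invariant, so its constant is uniform. With H\"older's inequality it gives
\[
\lambda^2\bar f^2\leq C\lambda^{-2}\int_{B'_j}f^2+C\int_{B_j}|df|^2,\qquad
\int_{B_j}f^2\leq C\eps^4\bar f^2+C\eps^2\int_{B_j}|df|^2 .
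\]
As $\lambda^2=\eps^3$, we get
\[
\int_{B_j}f^2\leq C\eps\Big(\lambda^{-2}\int_{B'_j}f^2+\int_{B_j}|df|^2\Big).
\]
Taking $f=|u|$, and using Kato's inequality and (\ref{core}), gives the first assertion. Using (\ref{core}) and summing over $j$ gives the second. \eproof

\subsection{Linear Estimates}

For $1\leq\kappa\leq\eps^{-2}$ let $G=(\Delta+\kappa)^{-1}$, acting on functions. Then $G1=1/\kappa$. The kernel is positive and decreases with $\kappa$, so $G(x,x')\leq C\,d(x,x')^{-2}$.

Fix $x$. If $d(x,x_j)\geq4\eps$, Harnack's inequality gives $\sup_{B_j}G(x,\cdot)\leq C\inf_{B_j}G(x,\cdot)$, uniformly because $\kappa\eps^2\leq1$. On these balls we apply Proposition \ref{gap}. The remaining balls lie in $B(x,6\eps)$, over which the integral of $G(x,\cdot)$ is at most $C\eps^2$. Hence
\begin{equation}\label{weighted}
G(|u|^2)\leq C_1\eps\,\big(G(|\nabla u|^2)+\eps\sup|u|^2\big),
\end{equation}
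with $C_1$ independent of $\eps$ and $\kappa$. We now fix
\[
\kappa=(C_1\eps)^{-1},
\]
which is in the permitted range for small $\eps$. For sections $e,u$ and 1-forms $b$ define norms
\[
[e]=\sup G(|e|),\qquad\|b\|=[\,|b|^2]^{1/2},\qquad\|u\|_1=\sup|u|+\|\nabla u\| .
\]
They satisfy $[e]\leq C\eps\sup|e|$ and $[\,|b||b'|\,]\leq\|b\|\,\|b'\|$.

\begin{proposition}\label{linear}
For small $\eps$ the following hold.
\begin{itemize}
\item[(a)] The operator $\nabla^*\nabla$ is invertible on smooth sections of $V$, and $\|u\|_1\leq8\,[\nabla^*\nabla u]$.
\item[(b)] $\|\psi\|\leq C$.
\item[(c)] For smooth functions $W\geq0$ and $f$, we have $\int_MWf^2\leq[W]\int_M(|df|^2+\kappa f^2)$.
\end{itemize}
\end{proposition}
\bproof (a) Let $e=\nabla^*\nabla u$ and $s=\sup|u|$. Apply $G$ to the identity
\[
(\Delta+\kappa)|u|^2+2|\nabla u|^2=2(e,u)+\kappa|u|^2
\]
and use (\ref{weighted}). For $\eps\leq\frac12$ this gives
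\[
|u|^2+G(|\nabla u|^2)\leq2s[e]+\tfrac12s^2 .
\]
So $s\leq4[e]$, and then $\|\nabla u\|\leq4[e]$. In particular the self-adjoint elliptic operator $\nabla^*\nabla$ is injective, hence invertible.

(b) Let $q=\chi(|y|/\eps)\lambda^2/(\lambda^2+|y|^2)$ on each $B(x_j,\eps)$, and $q=0$ elsewhere. For $|y|\leq\eps/2$,
\[
\Delta q=8\lambda^4(\lambda^2+|y|^2)^{-3}+O(1).
\]
Elsewhere $|\Delta q|\leq C\lambda^2\eps^{-4}\leq C\kappa$. By (\ref{sizes}) there are constants $C,C'$ with $|\psi|^2\leq C\Delta q+C'\kappa$ on $M$. Now apply $G$, and note that $G\Delta q=q-\kappa Gq\leq1$.

(c) We may assume $W>0$. Put $q=GW$, so that $0<q\leq[W]$. Integration by parts gives
\[
\int_M\Big(|df|^2+\kappa f^2-\frac Wqf^2\Big)=\int_Mq^2|d(f/q)|^2\geq0 .
\]
\eproof

\subsection{The Anti-Self-Duality Equation}

\begin{theorem}\label{existence}
There are constants $t_0$ and $C$, depending only on $M$, such that for $0<t\leq t_0$ and $0<\eps\leq t^2$ there is a smooth $b\in\Omega^1(\ad P\otimes\bC)$ with
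\[
F^+_{A+b}=0,\qquad d_A^*b=0,\qquad\|b-it\psi\|\leq Ct^2 .
\]
\end{theorem}
\bproof Put $b=it\psi+\cD^*u$, with $u$ a section of $V$. The two equations are equivalent to $u=\mathcal Tu$, where
\[
\mathcal Tu=-(\nabla^*\nabla)^{-1}\big(Ru+\sqrt2F_A^++it\cD\psi+\sqrt2(b\wedge b)^+\big).
\]
We have $|\cD^*u|\leq C|\nabla u|$. So (\ref{errors}) and Proposition \ref{linear} give
\begin{align*}
\|\mathcal Tu\|_1&\leq C_2\big(\eps+\eps\|u\|_1+t^2+\|u\|_1^2\big),\\
\|\mathcal Tu-\mathcal Tu'\|_1&\leq C_2\big(\eps+t+\|u\|_1+\|u'\|_1\big)\|u-u'\|_1 .
\end{align*}
For small $t_0$, the map $\mathcal T$ is thus a contraction of the set of smooth sections with $\|u\|_1\leq3C_2t^2$. The iterates $u_l=\mathcal T^l0$ lie in this set and converge uniformly.

It remains to prove that the limit is smooth. Here $\eps$ and $t$ are fixed, and the constants $K,K'$ may depend on them. Elliptic estimates and the Gagliardo--Nirenberg inequality give
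\[
\|u_{l+1}\|_{W^{2,8}}\leq K\big(1+\|\nabla u_l\|^2_{L^{16}}\big),\qquad
\|\nabla u'\|_{L^{16}}^2\leq K\sup|u'|\,\|u'\|_{W^{2,8}} .
\]
Choose $l_0$ with $4K^2\sup|u_l-u_{l_0}|\leq1$ for $l\geq l_0$, and take $u'=u_l-u_{l_0}$. Then
\[
\|u_{l+1}\|_{W^{2,8}}\leq K'+\tfrac12\|u_l\|_{W^{2,8}}\qquad(l\geq l_0).
\]
So the sequence is bounded in $W^{2,8}$ and converges in $C^1$. Its limit solves $u=\mathcal Tu$, satisfies $\|u\|_1\leq3C_2t^2$, and is smooth by Schauder estimates. \eproof

\section{Potentials on Hopf Bundles}

We return to an anti-self-dual $M$ and to the notation of Section \ref{hopf}. Let $D=A+b$ be given by Theorem \ref{existence}. Write $b=k+H$, with $k$ skew-Hermitian and $H$ Hermitian.

Fix a Riemannian metric on $U$ which is invariant under translations in $\tau$ and makes $p$ a Riemannian submersion. For $\xi\in TU$ put $r=|p_*\xi|$. The form $Q\tau$ is translation invariant, and on the fibres it equals $2|dq|^2/|q|^2$. As $S$ is compact, there are constants $c,C_0>0$ with
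\begin{equation}\label{tau}
Q\tau(\xi)\geq3c|\xi|^2-C_0r^2 .
\end{equation}
The negative term is the one we must overcome.

Let $x_\mu=p\circ u_\mu$ be the projections of the curves in Proposition \ref{hessian}. Their initial velocities $e_\mu=J_\mu p_*\xi$, where $J_0=1$, are orthogonal and have length $r$. Let $\bn=\sum_\mu\nabla_s\dot x_\mu(0)$. For a function $h$ on $M$, formula (\ref{curves}) gives
\begin{equation}\label{base}
Q(h\circ p)=-r^2\Delta h+dh(\bn).
\end{equation}
The left side vanishes for vertical $\xi$, because the fibres of $p$ are hypercomplex submanifolds. So $\bn$ is a translation invariant quadratic function of $\xi$ which vanishes on vertical vectors, and therefore
\begin{equation}\label{accel}
|\bn|\leq Cr|\xi| .
\end{equation}

Identify $\Lambda^+$ with its dual and with the span of the $J_a$. A section $\sigma$ of $\Lambda^+\otimes\ad P$ then defines a function on the complement of the zero section of $p^*E$ by
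\[
\Psi_\sigma=|v|^{-2}\sum_a(\sigma(J_a)v,I_av).
\]
It is invariant under $\bR^2$. One such section is
\[
\gamma(J)=\tfrac12\sum_l\big(H(\epsilon_l)H(J\epsilon_l)-H(J\epsilon_l)H(\epsilon_l)\big),
\]
where $\epsilon_1,\dots,\epsilon_4$ is any orthonormal basis. By $\bR^2$-invariance it is enough to compute at points where $|v|=1$.

\begin{proposition}\label{pointwise}
At a point with $|v|=1$, on a tangent vector $(\xi,w)$,
\begin{gather}
Q\log|v|\geq\tfrac14|w|^2+r^2\big(\tfrac12m(H)-\Psi_\gamma-C|k||H|\big)-Cr|H||\xi|,\label{log}\\
\big|Q\Psi_\sigma+r^2\Psi_{\nabla^*\nabla\sigma}\big|\leq Cr|\nabla\sigma|\,\ell+C|\sigma|\,\ell^2,\label{corrector}
\end{gather}
where $\ell=|\xi|+|w|+r|b|$.
\end{proposition}
\bproof Write $b_\mu=b(e_\mu)$, and likewise $k_\mu$ and $H_\mu$. Along $x_\mu$ we have $\nabla_s=D_s-b(\dot x_\mu)$. Since $\sum_\mu(\nabla_{e_\mu}b)(e_\mu)=-r^2d_A^*b=0$, at $s=0$ we find
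\begin{equation}\label{derivs}
\nabla_sv_\mu=I_\mu w-b_\mu v,\qquad
\sum_\mu\nabla_s^2v_\mu=\sum_\mu\big(b_\mu^2v-2b_\mu I_\mu w\big)-b(\bn)v .
\end{equation}
The second derivative of $\log|v_\mu|$ at $s=0$ is $|\nabla_sv_\mu|^2+(\nabla_s^2v_\mu,v)-2(\nabla_sv_\mu,v)^2$. Using $b+b^*=2H$ we obtain
\begin{equation}\label{split}
Q\log|v|=Q_0+2\sum_\mu(k_\mu v,H_\mu v)-(H(\bn)v,v),
\end{equation}
where
\[
Q_0=4|w|^2+\sum_\mu\Big(2|H_\mu v|^2-4(I_\mu w,H_\mu v)-2(I_\mu w-H_\mu v,v)^2\Big).
\]

Let $w=w'+w''$, with $w'$ in the quaternionic line of $v$ and $w''$ orthogonal to it. For any Hermitian matrix $H'$ we have $(H'v,I_av)=0$. So the vectors $z_\mu=H_\mu v-(H_\mu v,v)v$ are orthogonal to that line. Put $z=\sum_\mu I_\mu^{-1}z_\mu$. In $Q_0$ the terms containing $(H_\mu v,v)$ cancel, and $\sum_\mu(I_\mu w,v)^2=|w'|^2$. Hence
\[
Q_0=2|w'|^2+|2w''-z|^2+2\sum_\mu|z_\mu|^2-|z|^2 .
\]
The cross terms in $|z|^2$ are
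\[
2(I_1z_0,z_1)+2(I_1z_2,z_3)=\big((H_0H_1-H_1H_0+H_2H_3-H_3H_2)v,I_1v\big)
\]
and the two expressions obtained by permuting $1,2,3$ cyclically. The displayed one equals $r^2(\gamma(J_1)v,I_1v)$. So $|z|^2=\sum_\mu|z_\mu|^2+r^2\Psi_\gamma$, and
\[
Q_0=2|w'|^2+|2w''-z|^2+\sum_\mu|z_\mu|^2-r^2\Psi_\gamma .
\]
As $|z|^2\leq4\sum|z_\mu|^2$, we have $\frac14|w''|^2\leq|2w''-z|^2+\frac12\sum|z_\mu|^2$. Also $\sum|z_\mu|^2\geq r^2m(H)$. Together with (\ref{split}) and (\ref{accel}), this proves (\ref{log}).

For (\ref{corrector}), trivialize $S$ and $P$ along each $x_\mu$ by parallel transport of common frames at the initial point. Then $\Psi_\sigma=\langle\sigma(s),\mathcal N(J(s),v(s))\rangle$ for a fixed smooth map
\[
\mathcal N:\SO(3)\times(\bH^2\setminus\{0\})\to\bR^3\otimes\mathfrak{su}(2).
\]
The curve $J(s)$ depends only on the geodesic $u_\mu$. So at $s=0$ we have $|\dot J|\leq C|\xi|$ and $|\ddot J|\leq C|\xi|^2$. By (\ref{derivs}) and (\ref{accel}), the first derivative of $\mathcal N$ along each curve is at most $C\ell$, and the sum of its four second derivatives is at most $C\ell^2$. The first derivative of $\sigma$ is at most $r|\nabla\sigma|$, and the sum of its second derivatives is $-r^2\nabla^*\nabla\sigma+\nabla_{\bn}\sigma$. The Leibniz rule now gives (\ref{corrector}). \eproof

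In (\ref{log}) the term $m(H)$ has the right sign. The term $\Psi_\gamma$ is of the same size and has no sign, but (\ref{corrector}) allows us to cancel it. The remaining positivity is concentrated near the points $x_j$, and a function on $M$ will spread it out.

\begin{theorem}\label{potential}
Every closed connected anti-self-dual four-manifold $M$ carries an instanton whose Hopf bundle has a $T^2$-invariant HKT-metric.
\end{theorem}
\bproof We look for a potential of the form
\begin{equation}
\Phi=\tau+h\circ p+\delta\big(\log|v|+\Psi_\sigma\big),
\end{equation}
with $\delta$ a positive constant. Put $\eta=b-it\psi$. By Theorem \ref{existence} and Proposition \ref{linear}(b), $\|\eta\|\leq Ct^2$ and $\|b\|\leq Ct$. Let $\sigma$ be the section of $\Lambda^+\otimes\ad P$ with $\nabla^*\nabla\sigma=-\gamma$. Since $|\gamma|\leq C|b|^2$, Proposition \ref{linear}(a) gives
\begin{equation}\label{sigma}
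\sup|\sigma|+\|\nabla\sigma\|\leq Ct^2 .
\end{equation}

Combine (\ref{log}) and (\ref{corrector}). The terms in $\Psi_\gamma$ cancel. The skew-Hermitian and Hermitian parts of $\eta$ are $k$ and $H-it\psi$. So (\ref{m-triangle}) gives $m(H)\geq\frac12t^2m(i\psi)-|\eta|^2$. For the other terms we use
\begin{gather*}
|k||H|\leq t^{-1}|\eta|^2+t|b|^2,\qquad
r|H||\xi|\leq tr^2|b|^2+t^{-1}|\xi|^2,\\
r|\nabla\sigma|\,\ell+|\sigma|\,\ell^2\leq t^{-1}r^2|\nabla\sigma|^2+Ct\big(|\xi|^2+|w|^2+r^2|b|^2\big).
\end{gather*}
For small $t$ it follows that
\begin{equation}\label{fibre}
Q\big(\log|v|+\Psi_\sigma\big)\geq\tfrac18|w|^2+r^2\big(\tfrac14t^2m(i\psi)-W\big)-C_3t^{-1}|\xi|^2,
\end{equation}
where
\[
W=C\big(t|b|^2+t^{-1}|\eta|^2+t^{-1}|\nabla\sigma|^2\big),\qquad[W]\leq Ct^3 .
\]
We take $\delta=ct/C_3$, with $c$ as in (\ref{tau}).

By (\ref{base}) and (\ref{accel}), there is a constant $C_4$ with
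\[
Q(h\circ p)\geq-r^2\big(\Delta h+C_4|dh|^2\big)-c|\xi|^2 .
\]
Put $h=-C_4^{-1}\log f$ for a positive function $f$. Then $-(\Delta h+C_4|dh|^2)=C_4^{-1}\Delta f/f$. Adding (\ref{tau}) and $\delta$ times (\ref{fibre}), we get
\begin{equation}\label{total}
Q\Phi\geq c|\xi|^2+\frac\delta8|w|^2+r^2\Big(\frac{\Delta f}{C_4f}+\mathcal V\Big),\qquad
\mathcal V=\delta\big(\tfrac14t^2m(i\psi)-W\big)-C_0 .
\end{equation}

We claim that the operator $C_4^{-1}\Delta+\mathcal V$ is positive for suitable $t$ and $\eps$. For any smooth function $\phi$ on $M$, let
\[
\mathcal E(\phi)=\int_M\big(|d\phi|^2+m(i\psi)\phi^2\big).
\]
Proposition \ref{gap} gives $\kappa\int\phi^2\leq C\mathcal E(\phi)$. By Proposition \ref{linear}(c), we then have $\int W\phi^2\leq C_5t^3\mathcal E(\phi)$. Fix $t\leq t_0$ so small that (\ref{fibre}) holds, $C_5t\leq\frac18$ and $\frac14\delta t^2\leq C_4^{-1}$. These conditions do not involve $\eps$. Then
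\[
\int_M\big(C_4^{-1}|d\phi|^2+\mathcal V\phi^2\big)\geq\frac{\delta t^2}8\mathcal E(\phi)-C_0\int_M\phi^2
\geq\Big(\frac{\delta t^2}{C\eps}-C_0\Big)\int_M\phi^2 .
\]
Now choose $\eps\leq t^2$ so small that the last coefficient is greater than $1$. This proves the claim.

The function $\mathcal V$ is continuous. Choose a smooth $\mathcal V_1$ with $\mathcal V-1\leq\mathcal V_1\leq\mathcal V$. The lowest eigenvalue of $C_4^{-1}\Delta+\mathcal V_1$ is positive. Let $f>0$ be its eigenfunction. The last bracket in the inequality (\ref{total}) is then positive, so $Q\Phi$ is positive definite and is an HKT-metric. The group $\bR^2$ changes $\Phi$ only by constants. Hence $Q\Phi$ descends to a $T^2$-invariant HKT-metric on $X$. \eproof

\section{Examples}

\subsection{Prescribed Fundamental Group}

Taubes' theorem \cite{T92} states that for any closed oriented four-manifold $M_0$, the connected sum of $M_0$ with $k$ copies of $\overline{\bC P}{}^2$ has an anti-self-dual metric for all sufficiently large $k$.

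\begin{theorem}\label{main}
Let $\Gamma$ be a finitely presented group and let $n\geq5$. Then there is a compact connected HKT-manifold of real dimension $4n$ whose fundamental group is isomorphic to $\Gamma$.
\end{theorem}
\bproof Choose a closed connected oriented four-manifold $M_0$ with fundamental group $\Gamma$. Let $M=M_0\#k\overline{\bC P}{}^2$ be anti-self-dual, with $k\geq1$. Then $\pi_1(M)\cong\Gamma$, and $M$ contains a sphere of self-intersection $-1$. Theorems \ref{potential} and \ref{reduction} give the case $n=5$. For larger $n$, take the product with $n-5$ hyper-K\"ahler K3 surfaces. \eproof

\noindent{\bf Remark:} The theorem fails for strong HKT-manifolds, those with closed torsion. A compact one is a steady gradient generalized Ricci soliton \cite[Section 2]{BFGV}. It thus has non-negative Bakry--\'Emery Ricci tensor, and its fundamental group is virtually abelian \cite{WW}. We do not know whether $20$ is the least dimension in which all groups occur. In dimension $16$ the Hopf bundles themselves realize $\Gamma\times\bZ^2$ for every $\Gamma$. We also make no claim about manifolds with holomorphically trivial canonical bundle, for which a similar question is raised in \cite[Question 3.36]{Khelifati}.

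\subsection{A Submersion onto a Non-HKT Manifold}

The base of a holomorphic submersion from a compact K\"ahler manifold is K\"ahler, by integration over the fibres. The Hopf bundle of a flat torus shows that the HKT-analogue is false. In particular, the metrics of Theorem \ref{potential} cannot in general be built from an HKT-metric on the base, as those of \cite{V03} are.

\begin{theorem}
There is a hypercomplex submersion from a compact HKT-manifold onto a compact hypercomplex manifold which admits no HKT-metric.
\end{theorem}
\bproof Let $M$ be a flat torus and let $X$ be given by Theorem \ref{potential}. The projection $X\to U/\bZ$ is a hypercomplex submersion. Suppose that $U/\bZ$ has an HKT-metric. Lift its form $\Omega$ to $M\times(\bC^2\setminus\{0\})$, the double cover of $U$. Take complex coordinates $\zeta_1,\zeta_2$ on $M$ and $q=(q_1,q_2)$ on $\bC^2$, in which the $(1,0)$-forms of $I_1$ are spanned by $dq_1$, $dq_2$ and
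\[
\alpha=q_1d\zeta_1-q_2d\bar\zeta_2,\qquad\beta=q_1d\zeta_2+q_2d\bar\zeta_1 .
\]
Define
\[
\phi(q)=\int_{M\times\{q\}}\alpha\wedge\beta\wedge\overline\Omega .
\]
Each $M\times\{q\}$ is a hypercomplex submanifold, and the induced metric is conformal to the flat one. So $\Omega$ restricts to a positive function times a non-zero constant multiple of $\alpha\wedge\beta$. Hence $\phi$ has no zeros.

The form $d(\alpha\wedge\beta)$ lies in the ideal generated by $dq_1$ and $dq_2$. The form $\alpha\wedge\beta\wedge d\overline\Omega$ has type $(3,2)$, since $\bar\partial\,\overline\Omega=0$. Integrating over the fibres shows that $d\phi$ has type $(1,0)$. By Hartogs' theorem, $1/\phi$ extends holomorphically to the origin. But $\Omega$ is invariant under $q\mapsto eq$, so $\phi(eq)=e^2\phi(q)$ and $1/\phi$ is unbounded near the origin. This is a contradiction. \eproof

\end{document}
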